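# Value Functions of Convex Quadratic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal value of a convex quadratic program is a convex piecewise linear-quadratic function of its parameters. We show that the converse fails: a function on $\mathbb R^3$ with four pieces and rational coefficients is the value of no such program. On bounded domains we identify the value functions exactly. They are the convex functions obtained by adding a piecewise affine function to a sum of squares of piecewise affine functions, and they include every strictly convex and every continuously differentiable convex piecewise linear-quadratic function. The proof uses piecewise isometries, whose role resembles that of rotations in Graphical Quadratic Algebra. We derive consequences for diode networks and Lipschitz neural networks.

## 1 Introduction

Convex quadratic programs minimise a convex quadratic cost subject to linear inequalities. Piecewise linear-quadratic (PLQ) functions are continuous functions made of finitely many quadratic pieces, each living on a polyhedron. The two notions meet as soon as a program has parameters. If $q$ is a convex quadratic and $P_0$ a polyhedron, the *value function*

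$$f(x)=\inf_w\{\,q(x,w) : (x,w)\in P_0\,\}\tag{1}$$

is convex and PLQ [17]. Explicit model predictive control rests on this fact [2]. Estimation theory travels in the other direction, and handles a PLQ penalty by presenting it as a quadratic program [1].

This paper is about the converse: *does every convex PLQ function have the form (1)?* The answer is yes for piecewise affine functions, for functions with a single quadratic piece, and in one variable (cf. [7]). The inverse problem for the optimiser, rather than the value, has a positive solution [11]. General PLQ functions have min–max representations [16], while Cui, Chang, Hong and Pang [6] point to the lack of an algebraic representation unifying those of quadratic and of piecewise affine functions. To our knowledge, the converse has been neither proved nor refuted.

We refute it, and we determine what is true instead. A convex function on a polytope has the form (1) if and only if

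$$f=t+\tfrac12\left(g_1^2+\dots+g_k^2\right)\tag{2}$$

for piecewise affine functions $t,g_1,\dots,g_k$. We call $G=(g_1,\dots,g_k)$ a *factor* of $f$. Strictly convex PLQ functions always have a factor, and so do continuously differentiable convex ones. Some convex PLQ functions of two variables have none.

Our setting extends that of *Graphical Quadratic Algebra* (GQA), due to Stein, Zanasi, Piedeleu and Samuelson [18]. They present every nonnegative partial quadratic function as $\inf\{|y|^2:(x,y)\in M\}$, with $M$ an affine subspace. They then control such presentations through one symmetry, the invariance of $|y|^2$ under plane rotations. Rotations change the factor without changing the function, and a sequence of them turns any given vector into $(b,0,\dots,0)$.

Our proof has three steps. First, we replace $M$ by a polyhedron and read off a factor from the optimiser. Second, we let an isometry depend on the vector it acts on, in a continuous and piecewise constant way. The resulting maps, called *folds*, still preserve factors, and they bring *all* vectors close to the form $(b,0,\dots,0)$ at once. Third, we fold a given factor until the convex hull of its graph is the desired polyhedron.

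**Example 1.** On $[-1,1]$, let $G(x)=x$ for $x\le0$ and $G(x)=2x$ for $x\ge0$, and put $f=\frac12G^2$. We might try to recover $f$ by minimising $\frac12y^2$ over the convex hull of the graph of $G$. This fails, because the hull contains $(-\frac13,0)$ whereas $f(-\frac13)>0$. After folding $G$ into $|G|$, the hull is the triangle with vertices $(-1,1)$, $(0,0)$, $(1,2)$, and minimising $\frac12y^2$ over it gives exactly $f$.

In higher dimension many walls meet along faces of every dimension, and all of them must be folded together. Our main technical result (Theorem 3) shows that this can always be done. Hence the only obstruction to (1) is that a factor may not exist.

**Synopsis.** Section 2 recalls background. Section 3 shows that value functions have factors and gives the counterexamples. Section 4 proves the characterisation. Section 5 contains applications, and Section 6 lists what remains open. The remaining proofs are in the appendices.

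## 2 Background: Quadratic Programs and Folds

Polyhedra are closed and convex, and polytopes are bounded polyhedra. A map is *piecewise affine* (PA) if its domain is a finite union of polyhedra on each of which it is affine. Equivalently, its graph is a finite union of polyhedra. PA maps are continuous and closed under composition, and they are Lipschitz on convex domains. PLQ functions are defined in the same way, with polynomials of degree at most two. A convex function is taken to be $+\infty$ outside its domain. We write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$.

**Definition 1.** A convex function $f\colon X\to\mathbb R$ on a nonempty polyhedron is *definable* if it has the form (1), with $q$ jointly convex in $(x,w)$.

Write $q=\frac12|y|^2+t$, with $y$ and $t$ affine in $(x,w)$. Affine images of polyhedra are polyhedra, so every definable function has a *normal form*

$$f(x)=\min\{\,\tfrac12|y|^2+t : (x,y,t)\in P\,\}.\tag{3}$$

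The minimum is attained by the Frank–Wolfe theorem [9]. When $P$ is an affine subspace and $t=0$, we recover the quadratic relations of [18].

**Definition 2.** A *fold* is a map $\Phi$ from a polyhedron in $\mathbb R^k$ to $\mathbb R^N$ whose domain is a finite union of polyhedra, on each of which $\Phi$ is affine and distance-preserving. A fold of $\mathbb R^k$ is *conical* if it is positively homogeneous. The *loss* of $\Phi$ is

$$\Lambda_\Phi(y,y')=|y-y'|^2-|\Phi y-\Phi y'|^2 .$$

We use the following immediate facts.

- Folds are 1-Lipschitz, so $\Lambda_\Phi\ge0$.
- Folds compose, and $\Lambda_{\Theta\circ\Phi}\ge\Lambda_\Phi$.
- The *average* $J^{-1/2}(\Phi_1,\dots,\Phi_J)$ of folds is a fold, and its loss is the average of their losses.
- The function $|y|^2-|\Phi y|^2$ is PA.
- A conical fold preserves norms, so $\Lambda_\Phi(y,y')=2\langle\Phi y,\Phi y'\rangle-2\langle y,y'\rangle$. This is positively homogeneous in each argument separately.

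We need one result from discrete geometry.

**Proposition 1 (Brehm [5]).** *Let $S$ be a finite subset of a polytope $Q\subseteq\mathbb R^k$, and let $N\ge k$. Every 1-Lipschitz map $S\to\mathbb R^N$ extends to a fold $Q\to\mathbb R^N$.*

## 3 Factorising Value Functions

### 3.1 Factors

**Definition 3.** A *factor* of a function $f$ is a PA map $G$, with the same domain and with values in some $\mathbb R^k$, such that $f-\frac12|G|^2$ is PA.

If $G$ is a factor of $f$ and $\Phi$ is a fold of $\mathbb R^k$, then $\Phi G$ is a factor too. This is our piecewise form of rotation invariance.

**Proposition 2.** *Every definable function has a factor.*

*Proof.* Take the normal form (3). For each $x$, the optimal $y$ is unique by strict convexity, and hence so is the optimal $t$. Call them $G(x)$ and $t(x)$.

A point of $P$ is optimal for its parameter exactly when $-(y,1)$ lies in the cone spanned by the $(y,t)$-parts of the outer normals of some set of constraints that are tight there. For each set of constraints, this condition describes a polyhedron. So the graph of $(G,t)$ is a finite union of polyhedra, and $f=\frac12|G|^2+t$. ∎

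**Lemma 1.** *Let $G$ be a factor of $f$. Then $f$ is PA along a segment if and only if $G$ is constant along it.*

*Proof.* Cut the segment into intervals on which $G$ and $f-\frac12|G|^2$ are affine. On each of them, $f''=|G'|^2$. ∎

### 3.2 Functions without a Factor

By Lemma 1, a factor must take a single value along any chain of flat segments. Our counterexamples have chains that wind around densely.

Let $(\tilde a,\tilde b)=\frac15(3a+4b,\,-4a+3b)$ be rotated coordinates on the $(a,b)$-plane, and define

$$F(a,b,z)=\tfrac12\max\left\{(|a|+z^+)^2+b^2,\ \ (|\tilde a|+z^-)^2+\tilde b^2\right\}.\tag{4}$$

Both entries of the maximum are convex. The first is the larger for $z\ge0$, and the second for $z\le0$. Hence $F$ is a convex PLQ function on $\mathbb R^3$, with four pieces and rational coefficients.

**Theorem 1.** *The function $F$ has no factor, so it is not definable. The same holds for its restriction to any polytope with $0$ in its interior.*

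*Proof.* Suppose $G$ is a factor, and work in a small ball around $0$. The function $F$ is constant on the segments joining $(0,b,|a|)$ to $(a,b,0)$ and to $(-a,b,0)$. By Lemma 1, $G(\cdot,\cdot,0)$ is invariant under the reflection $a\mapsto-a$. Using $z\le0$, it is likewise invariant under $\tilde a\mapsto-\tilde a$.

The composite of these reflections is a rotation by $\pm2\varphi$, where $e^{i\varphi}=(3+4i)/5$. This number is not an algebraic integer, so the rotation has infinite order. By continuity, $G(\cdot,\cdot,0)$ is constant on small circles around $0$.

Take an open set near $0$ on which both $G(\cdot,\cdot,0)$ and $(F-\frac12|G|^2)(\cdot,\cdot,0)$ are affine. An affine map that is constant on a circular arc is constant. So $F(a,b,0)=\frac12(a^2+b^2)$ is affine on this set, which is absurd. ∎

Two variables suffice if we allow an irrational coefficient. For $0<\alpha<1$, put $d_+(x)=\operatorname{dist}(x,\{0,\alpha,1\})$ and $d_-(x)=\operatorname{dist}(x,\{0,1\})$. On $[0,1]\times[-\frac12,\frac12]$, define

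$$f_\alpha(x,y)=\tfrac12(x^2+y^2)+|x-\alpha|+|y|-y^+d_+(x)-y^-d_-(x).$$

**Theorem 2.** *The function $f_\alpha$ is convex and PLQ, with at most seven pieces. It has a factor if and only if $\alpha$ is rational.*

The proof is in Appendix A. There, chains of flat segments realise the rotation $x\mapsto x+\alpha \bmod 1$.

## 4 From Factors to Programs

### 4.1 Elimination by Folding

The elimination procedure of [18] rotates one vector onto the first axis. Folds do this approximately, for every vector simultaneously.

**Lemma 2.** *For all $N\ge2$ and $\varepsilon>0$, some conical fold $\Theta\colon\mathbb R^N\to\mathbb R^N$ maps the unit sphere into a set of diameter at most $\varepsilon$.*

*Proof.* For $m\ge2$, the dihedral group of order $2m$ folds the plane onto the wedge $0\le\arg\le\pi/m$. Apply this fold in turn to the coordinate pairs $(1,2),(1,3),\dots,(1,N)$. The image of a unit vector is a unit vector whose first coordinate is nonnegative and whose other coordinates have size at most $\pi/m$. Take $m$ large. ∎

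Lemma 2 brings distant points together. The next result also controls points that are arbitrarily close to each other. A function of two arguments is *biaffine* if it is affine in each separately.

**Theorem 3 (Folding).** *Consider finitely many tuples $(P,P',g,g',K)$, where $P,P'$ are polytopes, $g\colon P\to\mathbb R^k$ and $g'\colon P'\to\mathbb R^k$ are affine, and $K\colon P\times P'\to\mathbb R$. Suppose that for each tuple:*

1. *the function $|g(x)-g'(x')|^2-K(x,x')$ is biaffine;*
2. *$K(x,x')\ge c\,|g(x)-g'(x')|^2$ for some constant $c>0$.*

*Then there is one fold $\Phi$ of $\mathbb R^k$ such that, for every tuple and all $(x,x')\in P\times P'$,*

$$|\Phi g(x)-\Phi g'(x')|^2\le K(x,x').$$

The proof, in Appendix B, is by induction on dimension. The inductive hypothesis gives a suitable fold near each direction. Lemma 2 and Proposition 1 patch these local folds together, and averaging over several patchings removes the seams.

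### 4.2 Definability

**Theorem 4.** *A convex function on a polytope is definable if and only if it has a factor.*

*Proof.* One direction is Proposition 2. For the other, let $G_0$ be a factor of $f\colon X\to\mathbb R$ and put $t_0=f-\frac12|G_0|^2$. Passing to the affine hull, we may assume that $X$ is full-dimensional.

Triangulate $X$ into $m$ full-dimensional simplices $\sigma$ on which $G_0$ and $t_0$ agree with affine maps $G_\sigma$ and $t_\sigma$. Put $q_\sigma=\frac12|G_\sigma|^2+t_\sigma$. For $x\in\sigma$, the vector $\nabla q_\sigma(x)$ is a subgradient of $f$ at $x$, being a limit of gradients at interior points. Define

$$D_\sigma(x,x')=f(x')-f(x)-\langle\nabla q_\sigma(x),x'-x\rangle\qquad(x\in\sigma,\ x'\in X).$$

We check the hypotheses of Theorem 3 for the tuples $(\sigma,\sigma',G_\sigma,G_{\sigma'},2D_\sigma)$. For $x\in\sigma$ and $x'\in\sigma'$, expanding gives

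$$|G_0x-G_0x'|^2-2D_\sigma(x,x')=2\langle G_\sigma x,\,G_\sigma x'-G_{\sigma'}x'\rangle+2(t_\sigma-t_{\sigma'})(x'),$$

which is biaffine.

For the second hypothesis, cut the segment from $x$ to $x'$ into at most $m$ intervals, each inside a simplex. Let $\Delta_j$ be the increment of $G_0$ on the $j$-th interval. Along the segment, $D_\sigma(x,\cdot)$ is convex and nondecreasing, and it starts at $0$. On the $j$-th interval it has the same second derivative as $\frac12|G_0|^2$, so it grows there by at least $\frac12|\Delta_j|^2$. Therefore

$$2D_\sigma(x,x')\ge\sum_j|\Delta_j|^2\ge\frac1m|G_0x-G_0x'|^2 .$$

Theorem 3 now yields a factor $G=\Phi G_0$ such that

$$\tfrac12|Gx-Gx'|^2\le D_\sigma(x,x')\qquad(x\in\sigma,\ x'\in X).\tag{5}$$

Put $t=f-\frac12|G|^2$, and let $P$ be the convex hull of the graph of $(G,t)$. This is a polytope that projects onto $X$, and the minimum in (3) is at most $f(x)$.

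Conversely, take a point $(x,y,s)=\sum_i\lambda_i(x_i,Gx_i,t(x_i))$ of $P$, and a simplex $\sigma$ containing $x$. The mean $y$ minimises the average squared distance to the points $Gx_i$. Together with (5), this gives

$$
\begin{aligned}
\tfrac12|y|^2+s&=\sum_i\lambda_i\left(f(x_i)-\tfrac12|Gx_i-y|^2\right)\\
&\ge\sum_i\lambda_i\left(f(x_i)-\tfrac12|Gx_i-Gx|^2\right)\\
&\ge\sum_i\lambda_i\left(f(x_i)-D_\sigma(x,x_i)\right)=f(x).
\end{aligned}
$$

So (3) holds. ∎

### 4.3 Existence of Factors

The counterexamples rely on directions in which $f$ is flat. Without such directions, factors exist. The next statement is a form of the theorem of Zalgaller [19] and Krat [13] on piecewise isometric maps of polyhedra. We include a proof, since Theorem 3 gives a short one.

**Proposition 3.** *Let $h$ be a function on a finite simplicial complex whose restriction to each simplex is a strictly convex quadratic. Then $h$ has a factor.*

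*Proof.* Start with $G=0$ on the vertices, and add the other simplices one at a time, in order of dimension. Suppose $G$ is a factor on a subcomplex containing $\partial\sigma$. The Hessian of $h$ on $\sigma$ defines a Euclidean norm $|\cdot|_\sigma$.

Cover $\partial\sigma$ by simplices on which $G$ and $h-\frac12|G|^2$ are affine. On each of them $G$ preserves $|\cdot|_\sigma$-distances, so $|Gx-Gx'|^2-|x-x'|_\sigma^2$ is biaffine on each pair of them. Moreover $G$ is Lipschitz on $\partial\sigma$, because it extends to a PA map on $\sigma$.

Theorem 3, with $K=|x-x'|_\sigma^2$, gives a fold $\Phi$ such that $\Phi G$ is 1-Lipschitz on $\partial\sigma$. The map $\Phi G$ is still a factor on the subcomplex. After appending zero coordinates if necessary, Lemma 4 in Appendix B extends $\Phi G|_{\partial\sigma}$ to a fold of $(\sigma,|\cdot|_\sigma)$. Such a fold is a factor of $h$ on $\sigma$. ∎

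**Theorem 5.** *A convex PLQ function on a full-dimensional polytope $X$ is definable if it is strictly convex, or if it is continuously differentiable.*

*Proof.* The strictly convex case follows from Proposition 3 and Theorem 4.

Suppose $f$ is continuously differentiable, so that $\nabla f$ is PA. On $\nabla f(X)$ define $h(\nabla f(x))=\langle\nabla f(x),x\rangle-f(x)$. This is well defined, as it is the convex conjugate of $f$.

Take a full-dimensional piece $\sigma$ on which $f(x)=\frac12x^THx+\langle a,x\rangle+c$. On $\nabla f(\sigma)\subseteq a+\operatorname{im}H$ we have

$$h(u)=\tfrac12(u-a)^TH^+(u-a)-c,$$

where $H^+$ is the pseudoinverse. This quadratic is strictly convex there. Triangulate $\nabla f(X)$ compatibly with the sets $\nabla f(\sigma)$. Proposition 3 gives a factor $G$ of $h$. Since $h\circ\nabla f-f$ is affine on each $\sigma$, the map $G\circ\nabla f$ is a factor of $f$. Now apply Theorem 4. ∎

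In particular, $f+\varepsilon|x|^2$ is definable for every convex PLQ function $f$ on a polytope and every $\varepsilon>0$. So the converse to (1) becomes true on polytopes if the cost may include a concave term $-\varepsilon|x|^2$ in the parameter.

## 5 Applications

### 5.1 Presenting PLQ Penalties

Algorithms for PLQ estimation [1] take as input a penalty in the dual form of Rockafellar and Wets [17, Example 11.18]:

$$f(x)=\sup_{u\in U}\left\{\langle u,Bx+b\rangle-\tfrac12|L^Tu|^2\right\},\tag{6}$$

where $U$ is a nonempty polyhedron. By Fenchel duality, (6) equals $\min_y\{\frac12|y|^2+\sigma_U(Bx+b-Ly)\}$, and the support function $\sigma_U$ is polyhedral. So (6) is definable whenever it is proper. Conversely, the Lagrange dual of (3) has the form (6). Hence this form misses the penalty (4), and Theorem 4 says exactly which penalties on polytopes it covers.

Even when a presentation exists, the number of pieces does not bound its size.

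**Proposition 4.** *The function $f_\alpha$ is definable exactly when $\alpha$ is rational. For each $m$, only finitely many $f_\alpha$ are definable with at most $m$ variables and $m$ constraints.*

*Proof.* The first claim combines Theorems 2 and 4. For fixed $m$, the admissible $\alpha$ form a semialgebraic set, by the Tarski–Seidenberg theorem. A semialgebraic set of rational numbers is finite. ∎

### 5.2 Diode Networks

The optimality conditions of a quadratic program describe a circuit of resistors, sources, ideal transformers and ideal diodes [8]. One might hope to realise more characteristics by adding non-reciprocal elements such as gyrators.

To cover all such elements, define a *passive diode network* to be an affine subspace $\mathcal L$ of tuples $(x,u,\lambda,\mu)\in\mathbb R^n\times\mathbb R^n\times\mathbb R^m\times\mathbb R^m$ such that

$$\langle\Delta x,\Delta u\rangle+\langle\Delta\lambda,\Delta\mu\rangle\ge0\tag{7}$$

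for the difference of any two of its points. Its *behaviour* is the set of $(x,u)$ for which some $\lambda,\mu\ge0$ satisfy $\langle\lambda,\mu\rangle=0$ and $(x,u,\lambda,\mu)\in\mathcal L$.

**Theorem 6.** *Let $f$ be a convex PLQ function on a full-dimensional polytope. The graph of $\partial f$ is the behaviour of a passive diode network if and only if $f$ has a factor. In that case it is already realised by the optimality conditions of a convex quadratic program.*

The proof is in Appendix C. Thus gyrators add no power for such characteristics, and for irrational $\alpha$ no passive diode network realises the two-port $\partial f_\alpha$.

### 5.3 Lipschitz Neural Networks

Call a feedforward network *normalised* if its weight matrices have spectral norm at most one, and each activation is either GroupSort or a componentwise 1-Lipschitz PA function. Such networks were recently shown to be dense in the 1-Lipschitz maps between Euclidean spaces [10, 15]. Scalar 1-Lipschitz PA functions are even represented exactly by suitably constrained residual networks [14]. For vector-valued maps, density of normalised networks cannot be improved to exact representation.

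**Proposition 5.** *With $F$ as in (4), the map $2\operatorname{prox}_F-\mathrm{id}\colon\mathbb R^3\to\mathbb R^3$ is PA and 1-Lipschitz, but no normalised network computes it.*

The proof is also in Appendix C.

## 6 Conclusions

We showed that convex quadratic programs do not define all convex PLQ functions, and that on polytopes they define exactly those admitting the factorisation (2). In diagrammatic terms, GQA [18] defines all nonnegative partial quadratic functions, polyhedral algebra [4] all polyhedral relations, and piecewise-linear algebra [3] all their finite unions. By Theorem 1, combining quadratic and linear costs with polyhedral constraints does not yield all convex PLQ functions.

Some questions remain. Proposition 2 and Theorem 1 hold on unbounded domains, but we proved the sufficiency of a factor only on polytopes. Our construction uses compactness and gives no bound on the size of the program, even for strictly convex functions. Finally, we do not know whether the existence of a factor is decidable for functions with rational coefficients.

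## Appendix

### A The Planar Counterexample

*Proof of Theorem 2.* The pieces are four rectangles in $y\ge0$ and at most three in $y\le0$. The function $x^2-d_\pm(x)^2$ is PA. So on the half $\pm y\ge0$,

$$f_\alpha=\tfrac12\left(|y|-d_\pm(x)\right)^2+\text{a PA function}.\tag{8}$$

In particular, each piece is convex. Crossing a wall in the direction of increasing coordinate, the normal derivative jumps by:

- at least $2-2y^+>0$ across $x=\alpha$;
- $2y^\pm\ge0$ across the walls at the local maxima of $d_\pm$;
- $2-d_+(x)-d_-(x)>0$ across $y=0$.

Hence $f_\alpha$ is convex along generic segments, and so along all segments by continuity.

Suppose $\alpha=p/q$. Define $G=\operatorname{dist}(|y|-d_\pm(x),\frac1q\mathbb Z)$ on the half $\pm y\ge0$. On $y=0$ both formulas equal $\operatorname{dist}(x,\frac1q\mathbb Z)$, so $G$ is PA. By (8), it is a factor.

Now suppose $\alpha$ is irrational and $G$ is a factor. Put $\gamma(x)=G(x,0)$. By (8) and Lemma 1, $G$ is constant along each connected path $|y|=d_\pm(x)-c$ with $c\ge0$. Comparing the endpoints of these paths gives

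$$\gamma(x)=\gamma(1-x)\ \text{ on }[0,1],\qquad\gamma(x)=\gamma(\alpha-x)\ \text{ on }[0,\alpha],\qquad\gamma(x)=\gamma(1+\alpha-x)\ \text{ on }[\alpha,1].$$

Composing the first identity with the other two shows that $\gamma$ is invariant under $x\mapsto x+\alpha\bmod1$. The orbits are dense, so $\gamma$ is constant. By Lemma 1, $f_\alpha(x,0)=\frac12x^2+|x-\alpha|$ is then PA, a contradiction. ∎

### B Proof of the Folding Theorem

#### Extending Folds

**Lemma 3.** *Let $\phi$ and $\psi$ map a polytope to $\mathbb R^N$, with $\phi$ affine and distance-preserving and $\psi$ 1-Lipschitz. If they agree on the vertices, they agree everywhere.*

*Proof.* Write $y=\sum_i\lambda_iv_i$ as a convex combination of vertices. Then

$$\sum_i\lambda_i|\psi y-\phi v_i|^2\le\sum_i\lambda_i|y-v_i|^2=\sum_i\lambda_i|\phi y-\phi v_i|^2 .$$

The mean $\phi y$ is the unique minimiser of $w\mapsto\sum_i\lambda_i|w-\phi v_i|^2$, so $\psi y=\phi y$. ∎

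**Lemma 4.** *Let $A\subseteq\mathbb R^k$, let $N\ge k$, and let $\phi\colon A\to\mathbb R^N$ be 1-Lipschitz.*

1. *If $A$ is a finite union of polytopes on which $\phi$ is affine and distance-preserving, then $\phi$ extends to a fold of any polytope containing $A$.*
2. *If $A$ is a finite union of polyhedral cones on which $\phi$ is linear and distance-preserving, then $\phi$ extends to a conical fold of $\mathbb R^k$.*

*Proof.* For the first part, apply Proposition 1 to the vertices, and then Lemma 3. For the second, intersect the cones with a cube centred at $0$ and obtain a fold $\bar\Phi$ of the cube from the first part. Near $0$ it is positively homogeneous, so $\Phi(y)=\lim_{s\downarrow0}\bar\Phi(sy)/s$ is the required extension. ∎

#### The Conical Case

**Proposition 6.** *Let $0\le\theta<1$. Consider finitely many triples $(C,C',b)$, where $C,C'\subseteq\mathbb R^k$ are polyhedral cones and $b$ is a bilinear form with*

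$$b(y,y')\le\theta|y-y'|^2\qquad\text{on }C\times C'.$$

*Then some conical fold $\Phi$ of $\mathbb R^k$ satisfies $\Lambda_\Phi\ge b$ on $C\times C'$, for every triple.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Fix $\kappa>1$ with $\kappa\theta<1$, and put $\beta=\kappa b$. Both $\beta$ and the loss of a conical fold are positively homogeneous in each argument, so we may rescale $y$ and $y'$ independently.

*Step 1: local folds.* We claim that each unit vector $e$ has an open conical neighbourhood $U_e$ and a conical fold $\Phi_e$ such that, for every triple,

$$\Lambda_{\Phi_e}\ge\beta\qquad\text{on }(C\cap U_e)\times(C'\cap U_e).\tag{9}$$

It suffices to treat $y=e+\xi$ and $y'=e+\xi'$, with small $\xi,\xi'\in e^\perp$. Triples with $e\notin C\cap C'$ impose nothing when $U_e$ is small. For the others, $\beta(e,e)\le0$. If this inequality is strict, then (9) holds near $e$ for any fold, since losses are nonnegative.

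Consider a remaining triple, so that $\beta(e,e)=0$. There are polyhedral cones $T,T'\subseteq e^\perp$ such that, for small $\xi$ and $\xi'$, we have $y\in C$ iff $\xi\in T$, and $y'\in C'$ iff $\xi'\in T'$. For such vectors,

$$\beta(y,y')=\beta(\xi,e)+\beta(e,\xi')+\beta(\xi,\xi')\le\kappa\theta|\xi-\xi'|^2.\tag{10}$$

Taking $\xi'=0$ and letting $\xi$ shrink shows that $\beta(\cdot,e)\le0$ on $T$. Similarly, $\beta(e,\cdot)\le0$ on $T'$. Let $T_0$ and $T_0'$ be the faces on which these linear forms vanish. By (10) and homogeneity, $\beta(\xi,\xi')\le\kappa\theta|\xi-\xi'|^2$ on $T_0\times T_0'$.

The inductive hypothesis gives one conical fold $\Psi$ of $e^\perp$ such that $h:=\Lambda_\Psi-\beta$ is nonnegative on $T_0\times T_0'$, for all remaining triples. Define $\Phi_e(se+\xi)=(s,\Psi\xi)$. Then $\Lambda_{\Phi_e}(y,y')=\Lambda_\Psi(\xi,\xi')$.

For $\xi\in T$, let $\xi_0$ be the nearest point of $T_0$, so that $|\xi_0|\le|\xi|$. Write $\xi$ as a nonnegative combination of a fixed finite set of generators of $T$. The form $\beta(\cdot,e)$ is strictly negative on the generators outside $T_0$, so $|\xi-\xi_0|\le c_1|\beta(\xi,e)|$ for a constant $c_1$. Define $\xi_0'$ in the same way.

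Now $h(\xi,\xi')=2\langle\Psi\xi,\Psi\xi'\rangle-2\langle\xi,\xi'\rangle-\beta(\xi,\xi')$, and $\Psi$ is 1-Lipschitz and norm-preserving. Hence, for constants $c_2$ and $c_3$,

$$
\begin{aligned}
h(\xi,\xi')&\ge h(\xi_0,\xi_0')-c_2\left(|\xi-\xi_0|\,|\xi'|+|\xi|\,|\xi'-\xi_0'|\right)\\
&\ge-c_3\left(|\beta(\xi,e)|\,|\xi'|+|\xi|\,|\beta(e,\xi')|\right).
\end{aligned}
$$

When $|\xi|,|\xi'|\le1/c_3$, the last expression is at least $\beta(\xi,e)+\beta(e,\xi')$. By the equality in (10), this proves (9).

*Step 2: patching.* We use the shifted-grid device of [12]. Let $Q$ be the boundary of the cube $[-1,1]^k$. By compactness, there is $r>0$ such that every subset of $Q$ of $\ell_\infty$-diameter at most $r$ lies in some $U_e$. Choose an integer $J$ with $\kappa(1-2k/J)\ge1$.

Call $y,y'\in Q$ *far* if $\|y-y'\|_\infty\ge r/J$. By compactness again, there is $\delta>0$ such that the unit vectors $y/|y|$ and $y'/|y'|$ are at distance at least $\delta$ whenever $y,y'$ are far. Put $\varepsilon=\delta\sqrt{1-\theta}$.

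For $j=0,\dots,J-1$, remove from $\mathbb R^k$ all the open slabs

$$r\left(\ell+\tfrac jJ\right)<y_i<r\left(\ell+\tfrac{j+1}J\right)\qquad(1\le i\le k,\ \ell\in\mathbb Z).$$

What remains is a family of closed boxes, which we call *$j$-boxes*. They have side less than $r$, and points of $Q$ in different $j$-boxes are far.

For each $j$-box $B$ meeting $Q$, choose $e$ with $B\cap Q\subseteq U_e$. Only finitely many folds $\Phi_e$ arise, so by appending zero coordinates we may give them a common target $\mathbb R^N$, with $N\ge\max(k,2)$. Take $\Theta$ from Lemma 2 for this $N$ and $\varepsilon$. On the cone over $B\cap Q$, define $\phi_j=\Theta\Phi_e$.

The map $\phi_j$ is 1-Lipschitz on the union of these cones. Within one cone, it is the restriction of a fold. Unit vectors from different cones are at distance at least $\delta$, while their images are at distance at most $\varepsilon\le\delta$. Hence $\langle\phi_jy,\phi_jy'\rangle\ge\langle y,y'\rangle$ for vectors from different cones, which suffices because $\phi_j$ preserves norms.

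By Lemma 4, $\phi_j$ extends to a conical fold $\Phi_j$ of $\mathbb R^k$. By (9), we have $\Lambda_{\Phi_j}(y,y')\ge\kappa\, b(y,y')$ whenever $y\in C\cap Q$ and $y'\in C'\cap Q$ lie in a common $j$-box.

*Step 3: averaging.* Let $\Phi$ be the average of $\Phi_0,\dots,\Phi_{J-1}$, followed by a fold from Lemma 2 with the same $\varepsilon$. Take $y\in C\cap Q$ and $y'\in C'\cap Q$. We may assume $b(y,y')>0$.

If $y,y'$ are far, rescale them to unit vectors. Then

$$\Lambda_\Phi(y,y')\ge|y-y'|^2-\varepsilon^2\ge\theta|y-y'|^2\ge b(y,y').$$

Otherwise, for each $i$, the interval between $y_i$ and $y_i'$ has length less than $r/J$, so it meets slabs for at most two values of $j$. Thus $y$ and $y'$ lie in a common $j$-box for at least $J-2k$ values of $j$. The other folds have nonnegative loss, so

$$\Lambda_\Phi(y,y')\ge(1-2k/J)\,\kappa\, b(y,y')\ge b(y,y').\qquad∎$$

#### From Cones to Polytopes

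*Proof of Theorem 3.* We may use one constant $c\le1$ for all tuples. Put $b=|g-g'|^2-K$, so that $b\le(1-c)|g-g'|^2$. We must find $\Phi$ with $\Lambda_\Phi(gx,g'x')\ge b(x,x')$.

First we reduce to injective $g$ and $g'$. The left side depends only on $gx$ and $g'x'$. On a product of fibres of $g$ and $g'$, the biaffine function $b$ is maximal at a pair of vertices of the fibres. A vertex of a fibre of $g$ lies in the relative interior of a face of $P$, and $g$ is injective on that face, since otherwise the vertex could move in two opposite directions within its fibre. So we may replace each tuple by its restrictions to pairs of faces on which $g$ and $g'$ are injective.

We may now regard $P$ and $P'$ as polytopes in $\mathbb R^k$, with $b(y,y')\le(1-c)|y-y'|^2$. Let $\rho$ bound the norms of their points, and let $R>\rho$. Write $Y=(y,R)$ and $Y'=(y',R)$. The formula $\hat b(sY,s'Y')=ss'\,b(y,y')$ defines a bilinear form on the cones over $P\times\{R\}$ and $P'\times\{R\}$.

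Since $\big||Y|-|Y'|\big|\le(\rho/R)|y-y'|$, we have for $s,s'\ge0$

$$
\begin{aligned}
|sY-s'Y'|^2&\ge2ss'\left(|Y||Y'|-\langle Y,Y'\rangle\right)\\
&=ss'\left(|y-y'|^2-(|Y|-|Y'|)^2\right)\\
&\ge ss'\left(1-\rho^2/R^2\right)|y-y'|^2 .
\end{aligned}
$$

For large $R$, Proposition 6 therefore applies in $\mathbb R^{k+1}$, with $\theta=(1-c)/(1-\rho^2/R^2)<1$. If $\hat\Phi$ is the resulting fold, then $\Phi(y)=\hat\Phi(y,R)$ is as required. ∎

### C Missing Proofs of Section 5

Both applications produce a factor from a dissipation identity.

**Lemma 5.** *Let $f$ be convex and PLQ on a full-dimensional polyhedron $X$. Let $\Sigma$ be a finite union of polyhedra of triples $(x,u,g)$, whose projection to $(x,u)$ is the graph of $\partial f$. Suppose that*

$$|\Delta g|^2\le\langle\Delta x,\Delta u\rangle$$

*for any two points of $\Sigma$, with equality when they lie in the same polyhedron. Then $f$ has a factor.*

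*Proof.* Every $x\in X$ has a subgradient, namely the gradient of a full-dimensional piece containing it. By the inequality, $g$ depends only on $x$. So $g=G(x)$ for a PA map $G$ on $X$.

Intersect the pieces of $f$ with the projections of the polyhedra of $\Sigma$. The full-dimensional intersections cover $X$. In the interior of each we have $u=\nabla f(x)$, so the equality says that $f$ and $\frac12|G|^2$ have the same Hessian there. Hence $f-\frac12|G|^2$ is PA. ∎

*Proof of Theorem 6.* Suppose a network realises $\partial f$. The left side of (7) is a positive semidefinite quadratic form on the directions of $\mathcal L$, so it equals $|\Delta g|^2$ for some linear map $g$.

The points of $\mathcal L$ satisfying the diode conditions form a finite union of polyhedra, one for each choice of $\lambda_i=0$ or $\mu_i=0$ for every $i$. For two such points,

$$\langle\Delta\lambda,\Delta\mu\rangle=-\langle\lambda,\mu'\rangle-\langle\lambda',\mu\rangle\le0,$$

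with equality when they lie in the same polyhedron. Lemma 5 gives a factor.

Conversely, if $f$ has a factor, Theorem 4 gives a normal form (3), say with $P=\{Ax+By+ct\le d\}$. We have $u\in\partial f(x)$ exactly when some $(x,y,t)$ minimises $\frac12|y|^2+t-\langle u,x\rangle$ over $P$. This holds exactly when there are $\lambda,\mu\ge0$ with $\langle\lambda,\mu\rangle=0$ and

$$\mu=d-Ax-By-ct,\qquad u=A^T\lambda,\qquad y=-B^T\lambda,\qquad\langle c,\lambda\rangle=-1 .$$

These linear equations define an affine subspace of tuples $(x,u,\lambda,\mu)$, on which the left side of (7) equals $|\Delta y|^2$. ∎

*Proof of Proposition 5.* Put $E=2\operatorname{prox}_F-\mathrm{id}$. By the Minty parametrisation [17, Chapter 12], $E$ is PA and 1-Lipschitz, and the pairs

$$(x,u)=\left(\tfrac12(v+Ev),\ \tfrac12(v-Ev)\right),\qquad v\in\mathbb R^3,$$

make up the graph of $\partial F$.

Suppose a normalised network computes $E$. Each layer becomes a fold once we append extra outputs:

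- to an affine layer with matrix $W$, append $(I-W^TW)^{1/2}v$;
- to a scalar activation $\sigma$, append $\int_0^v\sqrt{1-\sigma'(s)^2}\,ds$;
- GroupSort is a fold already.

Composing these, and carrying the extra outputs along unchanged, gives a fold of the form $(E,H)$. Therefore

$$|\Delta H|^2\le|\Delta v|^2-|\Delta E|^2=4\langle\Delta x,\Delta u\rangle,$$

with equality on each piece. Lemma 5, with $g=H/2$, gives a factor of $F$. This contradicts Theorem 1. ∎
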